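\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}{\mathbf{g}}
\newcommand{\spec}[1]{\langle #1\rangle}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[A short proof of the multiparametric Murnaghan-Nakayama rule]{A short proof of the multiparametric Murnaghan-Nakayama rule for Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the multiparametric Murnaghan-Nakayama rule of Jing and Liu, together with its explicit forms, using only standard facts from Macdonald's book. Three statements are treated: (i) the rule for an arbitrary alphabet, which follows from one adjunction; (ii) the product formula for the coefficients of the $(q,t)$-Murnaghan-Nakayama rule, which follows from one sum of residues and corrects the printed formula; (iii) the expression of the $(q,t)$-Kostka polynomials by Lassalle-Okounkov binomial coefficients, which follows from a dimension argument.
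\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The classical Murnaghan-Nakayama rule expands the product of a power sum and a Schur function over border strips. Ram \cite{Ram} deformed it to compute the characters of the Hecke algebra of type A. Jing and Liu \cite{JL} extended it to Macdonald polynomials, with two arbitrary sequences of parameters $\mathbf a$ and $\mathbf b$:
\begin{equation}\label{e:intro1}
g_k((\mathbf a-\mathbf b)X)\,P_\mu(X)=\sum_{\la\vdash|\mu|+k}Q_{\la/\mu}(\mathbf a-\mathbf b)\,P_\la(X).
\end{equation}
Their main theorem \cite[Theorem 3.1]{JL} also allows a skew function on the left. They make the rule explicit in two cases. For the alphabet $a-1$, the coefficient is a sum of products over pairs of strips; this is their $(q,t)$-Murnaghan-Nakayama rule. For the alphabet $1/(1-t)$, the coefficient is a generalized binomial coefficient of Lassalle \cite{Las} and Okounkov \cite{Ok} up to normalization, and iteration gives
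\begin{equation}\label{e:intro2}
K_{\la\mu}(q,t)=(-1)^{|\la|}t^{n(\mu)}\sum_{\underline\la,\underline\mu}(-1)^{wid(\underline\la)}\prod_{i=0}^{r-1}\binom{\mu^{(i)}}{\mu^{(i+1)}}_{q,t}.
\end{equation}

In \cite{JL} the rule is derived from the Cauchy identity by repeated expansion in structure constants. The coefficients for $a-1$ are taken from Warnaar \cite{W}, who uses Rains' $q$-Pfaff-Saalsch\"utz sum for Macdonald polynomials \cite{R1} and quotes a product formula from \cite{R2,W0}. The proof of \eqref{e:intro2} passes through vertex operators and nonsymmetric interpolation polynomials \cite{BF,LRW}. The recent sequel \cite{JL2} extends the rule to Hopf dual pairs, and again takes the coefficient evaluations as inputs.

Our purpose is to prove the rule and both explicit forms without any of these tools. The rule itself needs only the definition of a skew function as an adjoint. We claim no new idea at that step: the identity is a form of the skew Cauchy identity \cite[VI.7, Example 6]{Mac} (see also \cite[(2.11)]{LW}), and the reproducing property behind our proof is classical. The substantial simplification is in the coefficients. For both alphabets we move Macdonald's difference operators past an infinite product. In the first case this gives a recurrence, which is solved by summing the residues of one rational function. In the second it gives an injective endomorphism of a finite-dimensional space, and the interpolation polynomials are read off from its inverse.

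These arguments have precedents. Difference equations for such products appear in the work of Kaneko \cite{Ka}, Lassalle \cite{Las} and Chen \cite{Ch}. Lemma \ref{t:res} is a discrete kernel identity of Ruijsenaars type, for which partial fractions are the usual method \cite{KNS}. Proposition \ref{t:binom} is the known agreement of Lassalle's and Okounkov's definitions. Its strategy, which is to get polynomiality in the spectral vector from commuting operators and then use vanishing, is that of \cite[\S4]{Ok}. There the operators are those of Knop and Sahi, whereas we need no prior theory of interpolation polynomials.

Section 2 fixes notation and lists the facts taken from \cite{Mac}. Section 3 proves the multiparametric rule (Theorem \ref{t:rule}) and its explicit form for $a-1$ (Theorem \ref{t:MN}). Section 4 proves \eqref{e:intro2} (Theorem \ref{t:K}); it depends on Section 3 only through Theorem \ref{t:rule}.

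\section{Macdonald polynomials and $\lambda$-ring notation}
\subsection{Partitions and skew functions}
Our conventions are those of \cite[Chaps. I, VI]{Mac}. For a partition $\la$, put $n(\la)=\sum_i(i-1)\la_i$ and $c'_\la=\prod_{s\in\la}(1-q^{a(s)+1}t^{l(s)})$, where $a(s)$ and $l(s)$ are the arm and leg of $s$. Let $\Lambda$ be the ring of symmetric functions in $X=(x_1,x_2,\dots)$ over $\mathbb F=\mathbb Q(q,t)$, with scalar product
\[
\langle p_\la,p_\mu\rangle=\delta_{\la\mu}z_\la(q,t),\qquad z_\la(q,t)=z_\la\prod_{i=1}^{l(\la)}\frac{1-q^{\la_i}}{1-t^{\la_i}}.
\]
The Macdonald functions $P_\la$ and $Q_\la$ are dual bases. The skew functions are defined by
\begin{equation}\label{e:skew}
\langle P_{\la/\mu},h\rangle=\langle P_\la,Q_\mu h\rangle,\qquad
\langle Q_{\la/\mu},h\rangle=\langle Q_\la,P_\mu h\rangle\qquad(h\in\Lambda),
\end{equation}
and vanish unless $\mu\subset\la$ \cite[VI.7]{Mac}. Thus $Q_{\mu/\rho}=\sum_\tau f^\mu_{\tau\rho}Q_\tau$, where $f^\mu_{\tau\rho}=\langle Q_\mu,P_\tau P_\rho\rangle$.

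\subsection{Alphabets}
An \emph{alphabet} $A$ is a choice of values $p_n(A)$, $n\ge1$, in a commutative $\mathbb F$-algebra. It determines $h(A)$ for all $h\in\Lambda$, and we extend scalars to that algebra when necessary. For example,
\[
p_n(\mathbf a-\mathbf b)=\sum_i a_i^n-\sum_j b_j^n,\qquad p_n(a-1)=a^n-1,\qquad p_n\Big(\frac{1-b}{1-t}\Big)=\frac{1-b^n}{1-t^n}.
\]
Let $g_k(AX)$ be the component of degree $k$ in $X$ of
\begin{equation}\label{e:g}
\g(AX)=\exp\Big(\sum_{n\ge1}\frac1n\frac{1-t^n}{1-q^n}p_n(A)p_n(X)\Big)=\sum_\nu\frac{p_\nu(A)p_\nu(X)}{z_\nu(q,t)}.
\end{equation}
We write $(x;q)_m=\prod_{j=0}^{m-1}(1-xq^j)$ and regard $(x;q)_\infty=\exp(-\sum_{n\geq1} x^n/(n(1-q^n)))$ as a power series in $x$. Then
\begin{equation}\label{e:prod}
\g\Big(\frac{1-b}{1-t}X\Big)=\prod_i\frac{(bx_i;q)_\infty}{(x_i;q)_\infty},\qquad (x;q)_\infty=(1-x)(qx;q)_\infty .
\end{equation}

\subsection{Three standard facts}
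None of the following is needed for Theorem \ref{t:rule}.

The \emph{Pieri rules} \cite[VI.6, (6.24) and Example 2]{Mac} state that
\begin{equation}\label{e:pieri}
P_\mu\prod_i\frac{(atx_i;q)_\infty}{(ax_i;q)_\infty}=\sum_\la a^{|\la/\mu|}\varphi_{\la/\mu}P_\la,\qquad
P_\mu\prod_i(1-x_i)=\sum_\la(-1)^{|\la/\mu|}\psi'_{\la/\mu}P_\la .
\end{equation}
The first sum is over horizontal strips $\la/\mu$ and the second over vertical strips. With $f(u)=(tu;q)_\infty/(qu;q)_\infty$, the coefficients are
\begin{align*}
\varphi_{\la/\mu}&=\prod_{1\le i\le j\le l(\la)}\frac{f(q^{\la_i-\la_j}t^{j-i})f(q^{\mu_i-\mu_{j+1}}t^{j-i})}{f(q^{\la_i-\mu_j}t^{j-i})f(q^{\mu_i-\la_{j+1}}t^{j-i})},\\
\psi'_{\la/\mu}&=\prod_{\substack{i<j\\ \la_i=\mu_i,\ \la_j=\mu_j+1}}\frac{(1-q^{\mu_i-\mu_j}t^{j-i-1})(1-q^{\la_i-\la_j}t^{j-i+1})}{(1-q^{\mu_i-\mu_j}t^{j-i})(1-q^{\la_i-\la_j}t^{j-i})}.
\end{align*}

The \emph{principal specialization} \cite[VI, (6.17), (6.19)]{Mac} gives
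\begin{equation}\label{e:spec}
Q_\la\Big(\frac1{1-t}\Big)=\frac{t^{n(\la)}}{c'_\la}.
\end{equation}

Finally, restrict to $N$ variables. The $P_\la$ with $l(\la)>N$ vanish, and the others form a basis of the symmetric polynomials. Hence the coefficient of $P_\la$ in an expansion may be computed with any $N\ge l(\la)$. Whenever $N$ is fixed, partitions have at most $N$ parts and are viewed as vectors in $\mathbb N^N$. Put $\spec\la=(q^{\la_i}t^{N-i})_{1\le i\le N}$, and let $T_i$ multiply the $i$th variable by $q$. The \emph{Macdonald operators} \cite[VI, (3.4), (3.5), (4.15)]{Mac} are
\[
D_r=\sum_{|I|=r}A_I\prod_{i\in I}T_i,\qquad A_I=t^{\binom r2}\prod_{i\in I,\,j\notin I}\frac{tx_i-x_j}{x_i-x_j}\qquad(1\le r\le N),
\]
and they satisfy
\begin{equation}\label{e:eigen}
D_rP_\la=e_r(\spec\la)P_\la .
\end{equation}
They act on symmetric power series degree by degree.

\section{The multiparametric rule and its coefficients}
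\subsection{The rule for an arbitrary alphabet}
Taking $A=\mathbf a-\mathbf b$ below gives \cite[Theorem 3.1 and Corollary 3.2]{JL}.

\begin{thm}\label{t:rule}
For every alphabet $A$, every $k\ge0$ and all partitions $\rho\subset\mu$,
\begin{align}
g_k(AX)\,Q_{\mu/\rho}(X)&=\sum_{\la\vdash|\mu/\rho|+k}\ \sum_{\tau\vdash|\mu/\rho|}f^\mu_{\tau\rho}\,P_{\la/\tau}(A)\,Q_\la(X),\label{e:rule1}\\
g_k(AX)\,P_\mu(X)&=\sum_{\la\vdash|\mu|+k}Q_{\la/\mu}(A)\,P_\la(X).\label{e:rule2}
\end{align}
\end{thm}
\begin{proof}
By \eqref{e:g}, $\langle h,\g(AX)\rangle=h(A)$ for $h=p_\nu$, and hence for all $h\in\Lambda$. So the coefficient of $Q_\la$ in $\g(AX)Q_\tau$ is
\[
\langle P_\la,Q_\tau\,\g(AX)\rangle=\langle P_{\la/\tau},\g(AX)\rangle=P_{\la/\tau}(A).
\]
Since $Q_{\mu/\rho}=\sum_\tau f^\mu_{\tau\rho}Q_\tau$, this is \eqref{e:rule1}. The same line with $P$ and $Q$ exchanged is \eqref{e:rule2}.
\end{proof}

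\subsection{A product formula}
Besides the two Pieri coefficients, the explicit rule involves
\[
sk_{\la/\mu}=Q_{\la/\mu}\Big(\frac{1-q/t}{1-t}\Big).
\]
By \eqref{e:rule2} and \eqref{e:prod},
\begin{equation}\label{e:G}
G\,P_\mu=\sum_{\la\supset\mu}sk_{\la/\mu}P_\la,\qquad\text{where}\quad G=\prod_i\frac{(qx_i/t;q)_\infty}{(x_i;q)_\infty}.
\end{equation}
Fix $N$, and let $\ep_1,\dots,\ep_N$ be the unit vectors. For $\theta\in\mathbb N^N$ and $v=(v_1,\dots,v_N)$, set
\[
W_\theta(v)=\prod_{i,j=1}^N\frac{(qv_i/(tv_j);q)_{\theta_i}}{(qv_i/v_j;q)_{\theta_i}},\qquad
B_i(v)=\prod_{j\ne i}\frac{1-v_i/(tv_j)}{1-v_i/v_j}.
\]
We write $T_iv$ for $v$ with $v_i$ replaced by $qv_i$.

\begin{lem}\label{t:res}
Let $v_1,\dots,v_N$ be indeterminates and $u_i=q^{\theta_i}v_i$. Then
\begin{equation}\label{e:res}
W_\theta(v)\sum_i(u_i-v_i)=\sum_{i:\,\theta_i>0}\Big(\frac{u_i}{t}B_i(u)\,W_{\theta-\ep_i}(v)-v_iB_i(T_iv)\,W_{\theta-\ep_i}(T_iv)\Big).
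\end{equation}
\end{lem}
\begin{proof}
Consider
\[
R(z)=\prod_{j=1}^N\frac{(z-tu_j)(z-v_j)}{(z-u_j)(z-tv_j)}=1+\frac{1-t}{z}\sum_j(u_j-v_j)+O(z^{-2}).
\]
Its poles are simple and lie at $u_i$ and $tv_i$ with $\theta_i>0$. The residues are
\begin{align*}
\frac1{1-t}\Res_{z=u_i}R&=\frac{u_i}{t}B_i(u)\prod_j\frac{1-u_i/v_j}{1-u_i/(tv_j)}
=\frac{u_i}{t}B_i(u)\frac{W_{\theta-\ep_i}(v)}{W_\theta(v)},\\
\frac1{1-t}\Res_{z=tv_i}R&=-v_i\prod_{j\ne i}\frac{1-v_j/(tv_i)}{1-v_j/v_i}\prod_j\frac{1-u_j/v_i}{1-u_j/(tv_i)}
=-v_iB_i(T_iv)\frac{W_{\theta-\ep_i}(T_iv)}{W_\theta(v)}.
\end{align*}
In the last quotient of $W$'s, the factors indexed by $(i,j)$ with $j\ne i$ give $1/B_i(T_iv)$, and those indexed by $(j,i)$ telescope to the two displayed products. The sum of the residues is the coefficient of $z^{-1}$ at infinity, which gives \eqref{e:res}.
\end{proof}

\begin{prop}\label{t:sk}
For $\mu\subset\la$ and any $N\ge l(\la)$,
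\begin{equation}\label{e:sk}
sk_{\la/\mu}=\frac{\pi_\la}{\pi_\mu}\,W_{\la-\mu}(\spec\mu),\qquad\text{where}\quad
\pi_\la=t^{n(\la)}\prod_{1\le i<j\le N}\frac{(qt^{j-i};q)_{\la_i-\la_j}}{(qt^{j-i-1};q)_{\la_i-\la_j}}.
\end{equation}
\end{prop}
\begin{proof}
Put $\tilde P_\la=\pi_\la P_\la$ and $C_{\la\mu}=sk_{\la/\mu}\pi_\mu/\pi_\la$, so that $G\tilde P_\mu=\sum_{\la\supset\mu}C_{\la\mu}\tilde P_\la$. We show that $C_{\la\mu}$ obeys the recurrence \eqref{e:res}.

If $\nu=\mu+\ep_i$ is a partition and $y=\spec\nu$, the definitions read
\begin{align*}
\psi'_{\nu/\mu}&=\prod_{j<i}\frac{(1-qy_j/(ty_i))(1-ty_j/y_i)}{(1-qy_j/y_i)(1-y_j/y_i)},\\
\frac{\pi_\mu}{\pi_\nu}&=t^{1-i}\prod_{j<i}\frac{1-qy_j/y_i}{1-qy_j/(ty_i)}\prod_{j>i}\frac{1-y_i/(ty_j)}{1-y_i/y_j}.
\end{align*}
Their product is $B_i(y)$. Thus, with $v=\spec\mu$, the one-box Pieri rule becomes
\[
e_1\tilde P_\mu=\sum_iB_i(T_iv)\tilde P_{\mu+\ep_i},
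\]
summed over those $i$ for which $\mu+\ep_i$ is a partition. Let $D=D_1=\sum_iA_{\{i\}}T_i$ and $D'=\sum_ix_iA_{\{i\}}T_i$. Since $De_1-e_1D=(q-1)D'$, equation \eqref{e:eigen} gives
\[
D'\tilde P_\mu=\sum_iv_iB_i(T_iv)\tilde P_{\mu+\ep_i},
\]
with the same range of $i$.

For any $h$ we have $(1-qx_i/t)\,T_i(Gh)=G\,(1-x_i)\,T_ih$ by \eqref{e:prod}. Multiplying by $A_{\{i\}}$ and summing over $i$ yields
\[
\Big(D-\frac qtD'\Big)(Gh)=G\,(D-D')h .
\]
Take $h=\tilde P_\mu$ and compare coefficients of $\tilde P_\la$. With $u=\spec\la$ and $\theta=\la-\mu$, we get
\begin{equation}\label{e:rec}
C_{\la\mu}\sum_i(u_i-v_i)=\sum_{i:\,\theta_i>0}\Big(\frac{u_i}tB_i(u)\,C_{\la-\ep_i,\mu}-v_iB_i(T_iv)\,C_{\la,\mu+\ep_i}\Big),
\end{equation}
where terms indexed by a non-partition are omitted.

Now specialize \eqref{e:res} at $v=\spec\mu$. No denominator vanishes, since each of its factors is $1-q^mt^{j-i}$ with $i\ne j$ or $m>0$. The terms omitted from \eqref{e:rec} are zero in \eqref{e:res}, for the following reasons. Let $\theta_i>0$.
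\begin{itemize}
\item If $\la-\ep_i$ is not a partition, then $u_i=tu_{i+1}$, so $B_i(u)=0$.
\item If $\mu+\ep_i$ is not a partition, then $v_{i-1}=tv_i$ and $\theta_{i-1}\ge\theta_i>0$. So $W_{\theta-\ep_i}(T_iv)$ has the factor $(1;q)_{\theta_{i-1}}=0$.
\end{itemize}
Finally, $C_{\mu\mu}=1=W_0(v)$, and $\sum_i(u_i-v_i)\ne0$ when $\theta\ne0$. Induction on $|\theta|$ gives $C_{\la\mu}=W_\theta(\spec\mu)$.
\end{proof}

\begin{rem}\label{r:corr}
The product for $sk_{\la/\mu}$ printed in the arXiv versions of \cite[Section 3]{JL} and \cite[Section 1]{W} equals $t^{n(\la)-n(\mu)}W_{\la-\mu}(\spec\mu)$ with $N=l(\la)$. It omits the factors with $i<j$ in $\pi_\la/\pi_\mu$, and these are necessary. Indeed, $e_1P_{(1)}=P_{(2)}+\frac{(1-q)(1+t)}{1-qt}P_{(1,1)}$ and \eqref{e:G} give
\[
sk_{(1,1)/(1)}=\frac{(1+t)(1-q/t)}{1-qt},
\]
in agreement with \eqref{e:sk}, while the printed product has denominator $1-q$. The omitted factors equal $1$ at $q=0$, so the Hall-Littlewood case is unaffected.
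\end{rem}

\subsection{The $(q,t)$-Murnaghan-Nakayama rule}
Put $\tilde g_k((a-1)X)=g_k((a-1)X)/(a-1)$. The next theorem is \cite[Corollary 3.4]{JL} together with the coefficient formula that follows it there.

\begin{thm}\label{t:MN}
For every partition $\mu$ and every $k\ge0$,
\[
\tilde g_k((a-1)X)\,P_\mu(X)=\sum_{\la\vdash|\mu|+k}\frac{Q_{\la/\mu}(a-1)}{a-1}\,P_\la(X),
\]
and
\begin{equation}\label{e:coef}
Q_{\la/\mu}(a-1)=\sum_{\eta,\nu}(-1)^{|\nu/\eta|}a^{|\la/\nu|}t^{|\eta/\mu|}\,\varphi_{\la/\nu}\,\psi'_{\nu/\eta}\,sk_{\eta/\mu}.
\end{equation}
Here $\mu\subset\eta\subset\nu\subset\la$, with $\la/\nu$ a horizontal strip and $\nu/\eta$ a vertical strip, and $sk_{\eta/\mu}$ is the product \eqref{e:sk}.
\end{thm}
\begin{proof}
The first identity is \eqref{e:rule2} for $A=a-1$. For the second, use $(x;q)_\infty=(1-x)(qx;q)_\infty$ to write
\[
\g((a-1)X)=\prod_i\frac{(atx_i;q)_\infty}{(ax_i;q)_\infty}\cdot\prod_i(1-x_i)\cdot G(tx_1,tx_2,\dots).
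\]
Multiply $P_\mu$ by these factors from right to left, using \eqref{e:G} and then \eqref{e:pieri}. The coefficient of $P_\la$ is the right side of \eqref{e:coef}.
\end{proof}

\section{A formula for the $(q,t)$-Kostka polynomials}
\subsection{Generalized binomial coefficients}
Fix $N$, and let $V_d$ be the space of symmetric polynomials in $N$ variables of degree at most $d$. The interpolation polynomial of Knop and Sahi \cite{Kn,Sa}, normalized at $\spec\mu$, is the element $M_\mu\in V_{|\mu|}$ such that
\begin{equation}\label{e:interp}
M_\mu(\spec\la)=\delta_{\la\mu}\qquad\text{whenever }|\la|\le|\mu|.
\end{equation}
The binomial coefficient in \eqref{e:intro2} is $\binom\la\mu_{q,t}=M_\mu(\spec\la)$ \cite[\S1]{Ok}. We do not assume that $M_\mu$ exists. Set
\[
\hat P_\la=\frac{t^{n(\la)}}{c'_\la}P_\la,\qquad E=\prod_i\frac1{(x_i;q)_\infty}=\g\Big(\frac X{1-t}\Big).
\]
By \eqref{e:rule2} with $\mu=\emptyset$ and \eqref{e:spec}, we have $E=\sum_\la\hat P_\la$.

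\begin{prop}\label{t:binom}
There is exactly one $M_\mu\in V_{|\mu|}$ satisfying \eqref{e:interp}, and
\begin{equation}\label{e:binom}
E\,\hat P_\mu=\sum_\la\binom\la\mu_{q,t}\hat P_\la .
\end{equation}
\end{prop}
\begin{proof}
Let $d=|\mu|$. For $h\in V_d$, define the power series
\[
\Phi(h)=E^{-1}\sum_\la h(\spec\la)\hat P_\la .
\]
We claim that $\Phi$ is a bijection from $V_d$ to itself. Since $T_iE=(1-x_i)E$,
\[
E^{-1}D_rE=\sum_{|I|=r}A_I\prod_{i\in I}(1-x_i)T_i .
\]
This operator preserves symmetric power series. It sends $V_m$ into $V_{m+r}$, as one sees by multiplying by the Vandermonde determinant and comparing degrees. By \eqref{e:eigen},
\[
\Phi(e_{r_1}\cdots e_{r_s})=(E^{-1}D_{r_1}E)\cdots(E^{-1}D_{r_s}E)\cdot1\in V_{r_1+\dots+r_s}.
\]
The products with $r_1+\dots+r_s\le d$ span $V_d$, so $\Phi(V_d)\subset V_d$. If $\Phi(h)=0$, then $h$ vanishes at every $\spec\la$. Letting each $\la_i$ range over $[(N-i)d,(N-i+1)d]$ produces a grid with $d+1$ values in each coordinate, so $h=0$. Hence $\Phi$ is injective, and the claim follows.

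Because $E$ has constant term $1$, a polynomial $h\in V_d$ satisfies \eqref{e:interp} if and only if $\Phi(h)$ and $\hat P_\mu$ agree in degrees at most $d$. Both lie in $V_d$, so this means $\Phi(h)=\hat P_\mu$. Thus $M_\mu=\Phi^{-1}(\hat P_\mu)$ is the unique solution, and the equation $\Phi(M_\mu)=\hat P_\mu$ is \eqref{e:binom}.
\end{proof}

Comparing \eqref{e:binom} with \eqref{e:rule2}, we obtain
\[
\frac{c'_\la}{c'_\mu}\,Q_{\la/\mu}\Big(\frac1{1-t}\Big)=t^{n(\la)-n(\mu)}\binom\la\mu_{q,t}.
\]
In particular, $\binom\la\mu_{q,t}$ is independent of $N$ and vanishes unless $\mu\subset\la$, and \eqref{e:binom} holds in infinitely many variables.

\subsection{The iteration}
The $(q,t)$-Kostka polynomials are defined by \cite[VI, (8.11)]{Mac}
\[
c'_\mu Q_\mu(X)=\sum_\la K_{\la\mu}(q,t)\,s_\la((1-t)X).
\]
For $\la\ne\emptyset$, put $\la^{[1]}=(\la_2,\la_3,\dots)$, and write $\la\sqsupset\rho$ if $\la^{[1]}/\rho$ is a vertical strip. The following combines \cite[Theorem 6.1 and Corollary 6.2]{JL}.

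\begin{thm}\label{t:K}
Let $|\la|=|\mu|>0$. Then
\begin{equation}\label{e:Krec}
K_{\la\mu}(q,t)=\sum_{\rho:\,\la\sqsupset\rho}\ \sum_{\substack{\tau\subset\mu\\|\tau|=|\rho|}}(-1)^{|\la|-\la_1-|\rho|}\,t^{n(\mu)-n(\tau)}\binom\mu\tau_{q,t}K_{\rho\tau}(q,t).
\end{equation}
Consequently \eqref{e:intro2} holds, where the sum is over all pairs of chains
\[
\underline\la:\ \la=\la^{(0)}\sqsupset\dots\sqsupset\la^{(r)}=\emptyset,\qquad
\underline\mu:\ \mu=\mu^{(0)}\supset\dots\supset\mu^{(r)}=\emptyset
\]
with $1\le r\le l(\la)$ and $|\la^{(i)}|=|\mu^{(i)}|$ for all $i$, and $wid(\underline\la)=\sum_i\la^{(i)}_1$.
\end{thm}
\begin{proof}
We have $\langle p_\nu((1-t)X),p_\kappa(X/(1-q))\rangle=\delta_{\nu\kappa}z_\nu$. So the bases $s_\la((1-t)X)$ and $s_\la(X/(1-q))$ are dual, and the definition of $K_{\la\mu}$ is equivalent to
\begin{equation}\label{e:Kdual}
s_\la\Big(\frac X{1-q}\Big)=\sum_\mu t^{-n(\mu)}K_{\la\mu}(q,t)\,\hat P_\mu .
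\end{equation}
Expand the Jacobi-Trudi determinant of $s_\la$ along its first row, and apply the Pieri rule for Schur functions \cite[I, (5.4), (5.17)]{Mac}. This gives
\[
s_\la=\sum_{k\ge0}(-1)^kh_{\la_1+k}\,s_{\la^{[1]}/(1^k)}=\sum_{\rho:\,\la\sqsupset\rho}(-1)^{|\la|-\la_1-|\rho|}\,h_{|\la|-|\rho|}\,s_\rho .
\]
Substitute $X/(1-q)$ for $X$. As $h_m(X/(1-q))$ is the component of degree $m$ of $E$, equations \eqref{e:binom} and \eqref{e:Kdual} turn this into \eqref{e:Krec}. Now iterate \eqref{e:Krec} down to $K_{\emptyset\emptyset}=1$. The powers of $t$ telescope to $t^{n(\mu)}$ and the signs to $(-1)^{|\la|-wid(\underline\la)}$, which proves \eqref{e:intro2}.
\end{proof}

\end{document}
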